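\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}\nc{\ul}{\underline}
\nc{\Shv}{\on{Shv}}\nc{\uShv}{\ul{\on{Shv}}}\nc{\Sch}{\on{Sch}}
\nc{\AGCat}{\on{AGCat}}\nc{\DGCat}{\on{DGCat}}\nc{\Vect}{\on{Vect}}
\nc{\Corr}{\on{Corr}}\nc{\Enh}{\on{Enh}}\nc{\Conf}{\on{Conf}}
\nc{\Dmod}{\on{D-mod}}\nc{\Ind}{\on{Ind}}\nc{\Hom}{\on{Hom}}
\nc{\Sol}{\on{Sol}}\nc{\Be}{\on{Be}}\nc{\Real}{\on{Real}}
\nc{\Tot}{\on{Tot}}\nc{\Spec}{\on{Spec}}\nc{\pt}{{\on{pt}}}
\nc{\DM}{\on{DM}}\nc{\DMT}{\on{DMT}}\nc{\opp}{{\on{opp}}}\nc{\id}{{\on{id}}}
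\nc{\md}{\textup{-mod}}\nc{\mmod}{\textup{-}\mathbf{mod}}
\nc{\sotimes}{\overset{!}\otimes}\nc{\uno}{\mathbf{1}}
\nc{\sS}{\mathsf{S}}\nc{\sT}{\mathsf{T}}\nc{\sM}{\mathsf{M}}\nc{\sD}{\mathsf{D}}
\nc{\bA}{\mathbf{A}}\nc{\bC}{\mathbf{C}}\nc{\bV}{\mathbf{V}}
\nc{\bJ}{\mathbf{J}}\nc{\bQ}{\mathbf{Q}}\nc{\be}{\mathbf{e}}\nc{\bL}{\mathbf{L}}
\nc{\CA}{\mathcal{A}}\nc{\CC}{\mathcal{C}}\nc{\CE}{\mathcal{E}}\nc{\CF}{\mathcal{F}}
\nc{\CG}{\mathcal{G}}\nc{\CM}{\mathcal{M}}\nc{\CN}{\mathcal{N}}\nc{\CO}{\mathcal{O}}
\nc{\CX}{\mathcal{X}}\nc{\CY}{\mathcal{Y}}
\nc{\BA}{\mathbb{A}}\nc{\BC}{\mathbb{C}}\nc{\BD}{\mathbb{D}}\nc{\BF}{\mathbb{F}}
\nc{\BN}{\mathbb{N}}\nc{\BP}{\mathbb{P}}\nc{\BQ}{\mathbb{Q}}\nc{\BZ}{\mathbb{Z}}

\begin{document}

\title[Non-holonomic $\ell$-adic sheaves]{Non-holonomic $\ell$-adic sheaves:\\ a fiber functor for $\on{AGCat}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

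\begin{abstract}
We enlarge $\ell$-adic sheaves, in any characteristic, to a sheaf theory that satisfies the categorical K\"unneth formula over its value $\bA$ on a point. On affine space, the new category consists of modules over the Weyl algebra in $\bA$. This gives a fiber functor for the $2$-category $\AGCat$ of Gaitsgory, Rozenblyum and Varshavsky, from which $\AGCat$ is recovered by descent. We also prove that in positive characteristic $\bA$ cannot be replaced by vector spaces over any field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What is the question?}

\sssec{}
The category of D-modules on a product of varieties is the tensor product of the categories attached to the factors. For the category $\Shv(-)$ of ind-constructible $\ell$-adic sheaves this is false. It is equally false for ind-holonomic D-modules: the Koszul resolution of the diagonal is made of non-holonomic modules, and these have had no $\ell$-adic counterpart.

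\sssec{}
Following Drinfeld, Gaitsgory, Rozenblyum and Varshavsky \cite{GRV1} deal with this by changing the ambient $2$-category. They replace $\DGCat$ by a $2$-category $\AGCat$, in which the formula
$$\uShv(X)\otimes \uShv(Y)\simeq \uShv(X\times Y)$$
holds by construction. They call this remedy artificial, and they propose that results on categories of D-modules should carry over to $\AGCat$. The sequel \cite{GRV2} applies it to Deligne--Lusztig theory.

\sssec{}
We ask whether one can instead \emph{supply the missing sheaves}. That is, does $\Shv(-)$ sit inside a sheaf theory whose values are ordinary DG categories, and for which the K\"unneth formula is true?

By the universal property of $\AGCat$, such a theory gives a symmetric monoidal functor from $\AGCat$ to module categories over the value of the theory on a point. So the question is whether $\AGCat$ has a fiber functor.

\ssec{What is the answer?}

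In Tannakian language, $\AGCat$ is always Tannakian, and in positive characteristic it is never neutral.

\sssec{}
Let $k$ be an algebraically closed field in which $\ell$ is invertible, and let $E=\overline\BQ_\ell$. Let $\Sch$ be the category of separated $k$-schemes of finite type. A \emph{sheaf theory} is a right-lax symmetric monoidal functor $\Corr(\Sch)\to\DGCat$. It encodes operations $f^!$, $f_*$ and $\boxtimes$.

\begin{thm}\label{t:A}
There exist a sheaf theory $\sD$ and a morphism of sheaf theories $\iota:\Shv\to\sD$ with the following properties, where $\bA:=\sD(\pt)$.

\smallskip\noindent{\em(a)} The functors $\iota:\Shv(X)\to \sD(X)$ are fully faithful. The categories $\sD(X)$ are compactly generated, and $\iota$, $f^!$, $f_*$, $\boxtimes$ preserve compactness.

\smallskip\noindent{\em(b)} For all maps $X\to Z\leftarrow Y$, the functor
$$\sD(X)\underset{\sD(Z)}\otimes \sD(Y)\to \sD(X\underset{Z}\times Y)$$
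is an equivalence. In particular, $\sD(X)\otimes_\bA\sD(Y)\simeq \sD(X\times Y)$.

\smallskip\noindent{\em(c)} There is an exact symmetric monoidal functor to $\bA$ from complexes of $E$-vector spaces of countable dimension. If $W_n$ denotes the image of the $n$-th Weyl algebra over $E$, then
$$\sD(\BA^n_k)\simeq W_n\md(\bA),$$
and the direct image to the point is the (shifted) de Rham complex.
\end{thm}

Thus $\ell$-adic sheaves on affine space in characteristic $p$, including the wildly ramified ones, embed fully faithfully into modules over a Weyl algebra of characteristic $0$. By (a), the unit of $\bA$ is compact and its endomorphism algebra is $E$.

\sssec{}
The theory $\sD$ accounts for all objects of $\AGCat$. By a \emph{tensor functor} of $2$-categories we mean one that is symmetric monoidal, $\DGCat$-linear and colimit-preserving.

\begin{thm}\label{t:B}
There is a tensor functor $\Real:\AGCat\to\bA\mmod$ with $\Real\circ\,\uShv\simeq\sD$. There is a cosimplicial symmetric monoidal DG category $\bA^\bullet$, with $\bA^0=\bA$, such that $\Real$ lifts to an equivalence
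$$\AGCat\simeq\Tot(\bA^\bullet\mmod).$$
In particular, $\Real$ detects isomorphisms, dualizability of objects, and the existence of adjoints of $1$-morphisms.
\end{thm}

\sssec{}
Over $\BC$, the Riemann--Hilbert correspondence places constructible sheaves inside D-modules, and the coefficients remain vector spaces. In positive characteristic, a coefficient \emph{category} cannot be avoided.

\begin{thm}\label{t:C}
Let $\on{char}(k)>0$, and let $K$ be a nonzero commutative $E$-algebra. Then there is no tensor functor from $\AGCat$ to $K$-linear DG categories. In particular, no sheaf theory $\sS$ with $\sS(\pt)=K\md$ both receives a morphism from $\Shv$ and satisfies the K\"unneth formula over $K$.
\end{thm}

Here $\sS$ is not assumed to be compactly generated or to have a t-structure, and $\Shv\to\sS$ is not assumed to be fully faithful.

\ssec{What follows from this?}

\sssec{}
Two purposes of $\AGCat$ are to define categorical representations and to compute traces. Both can now be served by ordinary categories. For an algebraic group $G$, pullback along the multiplication gives a coaction $\sD(G)\to\sD(G)\otimes_\bA\sD(G)$. For $X$ defined over $\BF_q$, the $\bA$-linear trace of Frobenius on $\sD(X)$ is the space of functions on $X(\BF_q)$. The latter extends to stacks (Corollary \ref{c:stacks}).

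\sssec{}
Scholze \cite{Sc} observed that many six-functor formalisms come from ring stacks. Aoki \cite{Ao} proved that ring stacks govern all motivic realizations, once they are allowed to live in an abstract $2$-category such as $\AGCat$. By Theorem \ref{t:A}(b), $\sD(\BA^1)$ is a ring object in the opposite of the category of symmetric monoidal $\bA$-linear categories. In this sense, $\ell$-adic cohomology is given by a ring stack over an ordinary tensor category.

The method also applies to the formalism $(f^*,f_!)$, and to motives. Rational motives over any noetherian ring of finite dimension have a realization that satisfies the categorical K\"unneth formula and is conservative on constructible objects (Theorem \ref{t:motives}).

\ssec{Where do the new sheaves come from?}

\sssec{}
Forget everything about $\BP^1$ except the point $\infty$. The only subvarieties of $(\BP^1)^I$ that remain are those cut out by equations $x_i=x_j$ and $x_i=\infty$. The category $\sT(I)$ generated by their dualizing sheaves does not depend on the characteristic. So it maps both to $\ell$-adic sheaves over $k$ and to D-modules over $\BC$.

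We define $\sD$ as the tensor product of these two theories over $\sT$. The D-modules provide a resolution of the diagonal of $\BP^1$. This suffices, since every affine scheme embeds in a power of $\BP^1$. In particular, no variety other than $\BP^1$ has to be lifted to characteristic $0$.

\sssec{}
Such a tensor product could be zero: it forces the affine line to carry two ring structures, of different characteristics. The main point is that it is not. Because $\sT$ is stable under Verdier duality, the projection from D-modules to $\sT$ commutes with all kernels in $\sT$. It therefore survives the tensor product, and gives a retraction of $\sD$ onto $\Shv$. Both full faithfulness and descent follow from this retraction.

\sssec{}
Several ideas here have precedents. Deligne \cite{De} constructs fiber functors by finding an algebra over which every object becomes constant. Hrushovski \cite{Hr} fuses two fields of different characteristics on one set. Ayoub \cite{Ay2} obtains Weil cohomologies in characteristic $p$, with large coefficient rings, from realizations in characteristic $0$.

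Theorem \ref{t:C} is modeled on Serre's use of a supersingular elliptic curve to exclude Weil cohomologies with real coefficients. His argument says nothing for algebraically closed coefficients, and we use torsion points instead of endomorphisms. The finiteness we need is related to the moduli of objects of To\"en and Vaqui\'e \cite{TV}.

\sssec{}
Earlier K\"unneth formulas for $\ell$-adic sheaves restrict the class of sheaves or add partial Frobenius structures, see \cite{HRS,RS}. For $p$-adic coefficients there are stack-theoretic approaches, which are linear over categories of topological vector spaces \cite{ABLRS,Qi}. We know of no earlier enlargement of $\ell$-adic sheaves in characteristic $p$ that satisfies the K\"unneth formula.

\begin{rem}
The category $\bA$ is large, its construction involves choices, and we do not equip it with a t-structure. The equivalence in Theorem \ref{t:A}(c) does not match the addition on $\BA^n_k$ with that on $\BA^n_E$; by design, the two are unrelated.
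\end{rem}

\ssec{Plan of the paper}

Sect.~\ref{s:enh} collects formal preliminaries. Sect.~\ref{s:conf} defines $\sT$ and maps it to $\Shv$. Sect.~\ref{s:dmod} constructs the retraction from D-modules to $\sT$. Sect.~\ref{s:constr} proves Theorem \ref{t:A}, and Sect.~\ref{s:descent} proves Theorem \ref{t:B} and the applications. Sect.~\ref{s:nogo} proves Theorem \ref{t:C} and depends only on Sect.~\ref{s:enh}.

\ssec{Conventions}

We use the notation of \cite{GRV1}. Categories are $\infty$-categories, and objects of $\DGCat$ are presentable and $E$-linear. As in \cite[Sect.~2.3]{GRV1}, we suppress the auxiliary cardinal needed to treat $\DGCat$ as presentable. A \emph{continuous} functor is one that preserves colimits. We write $\bC^c$ for the compact objects of $\bC$, and $\Hom$ for the complex of morphisms. We fix an isomorphism $E\simeq\BC$.

\section{Sheaf theories and their enhancements}\label{s:enh}

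In this section we recall what we need from \cite{GRV1}, and express the K\"unneth formula as a property of modules over an algebra.

\ssec{Sheaf theories}

\sssec{}
Let $\CC$ be a small category with finite limits and final object $\pt$. A sheaf theory on $\CC$ is a right-lax symmetric monoidal functor $\sS:\Corr(\CC)\to\DGCat$. Morphisms of sheaf theories are symmetric monoidal natural transformations. Each $\sS(X)$ is symmetric monoidal, with product $\sotimes$ and unit $\omega_X$. Base change and the projection formula hold.

We say that $\sS$ \emph{satisfies K\"unneth} if $\sS(X)\otimes_{\sS(\pt)}\sS(Y)\to\sS(X\times Y)$ is an equivalence for all $X$ and $Y$.

\sssec{}\label{sss:opp}
We call $\sS$ \emph{compactly generated} if all $\sS(X)$ are compactly generated, $\omega_\pt$ is compact, and $f^!$, $f_*$, $\boxtimes$ preserve compactness. Such a theory has an \emph{opposite}
$$\sS^\opp(X):=\Ind\bigl((\sS(X)^c)^{\on{op}}\bigr).$$
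Passage to the opposite commutes with relative tensor products of small categories. So $\sS^\opp$ satisfies K\"unneth if $\sS$ does. Verdier duality identifies $\Shv^\opp$ with the theory $\Shv^{\on{left}}$, whose operations are $f^*$ and $f_!$.

\ssec{Recollections on the enhancement}

\sssec{}
To a sheaf theory $\sS$, \cite[Sect.~1]{GRV1} attaches a symmetric monoidal $\DGCat$-linear $2$-category $\Enh(\sS)$ and a symmetric monoidal functor $\ul\sS:\Corr(\CC)\to\Enh(\sS)$. By definition, $\AGCat=\Enh(\Shv)$.

Let $\be(-)$ denote the DG category of maps out of the unit. The \emph{value} of an object $\CN$ at $X$ is $\CN(X):=\be(\ul\sS(X)\otimes\CN)$. The values of the unit are the categories $\sS(X)$. A kernel in $\sS(X\times Y)$ acts by a functor $\CN(X)\to\CN(Y)$.

\sssec{}
We use the following facts from \cite{GRV1}.

\smallskip\noindent(E1) (Sect.~1.2.) Isomorphisms are detected on values. Limits, colimits and tensor products with DG categories exist and are computed on values.

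\smallskip\noindent(E2) (Sect.~A.9.) Every $\CN$ is the geometric realization of its bar resolution. The $n$-th term is the colimit, over the groupoid of tuples $(X_0,\dots,X_n)$, of the objects
$$\ul\sS(X_0)\otimes\sS(X_0\times X_1)\otimes\dots\otimes\sS(X_{n-1}\times X_n)\otimes\CN(X_n).$$

\noindent(E3) (Sect.~1.3.) Let $\CX$ be a presentably symmetric monoidal $\DGCat$-linear $2$-category. A symmetric monoidal functor $F:\Corr(\CC)\to\CX$, together with a morphism of sheaf theories $\sS\to\be\circ F$, extends to a tensor functor $\Enh(\sS)\to\CX$.

\smallskip\noindent(E4) (Sects.~2.7 and C.2.) A $1$-morphism has a right adjoint if its values have continuous right adjoints and these commute with the action of kernels, via the Beck--Chevalley maps.

\smallskip
A tensor functor is a functor of $2$-categories, so it preserves adjunctions.

\ssec{Constant modules}\label{ss:const}

\sssec{}
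Let $\CA$ be a commutative algebra in $\Enh(\sS)$. Then $X\mapsto\CA(X)$ is a sheaf theory that receives a morphism from $\sS$. Put $\bA=\be(\CA)$, and consider the tensor functor
$$\bA\mmod\to\CA\md(\Enh(\sS)),\qquad \bC\mapsto\CA\otimes_\bA\bC.$$
Its right adjoint is $\be$. By (E1), the unit $\bC\to\be(\CA\otimes_\bA\bC)$ is an isomorphism, so the functor is fully faithful. We call the modules in its image \emph{constant}. (Compare \cite[Sect.~2.1]{RC}.)

\sssec{}
Constant modules are stable under colimits, hence under retracts, and under tensor products with DG categories. They are preserved by extension of scalars along a homomorphism $\CA\to\CA'$. They are also preserved by any tensor functor $u:\Enh(\sS)\to\Enh(\sS')$. Indeed, for $\CA'=u(\CA)$ and $\bA'=\be(\CA')$ we have
\begin{equation}\label{e:u const}
u(\CA\otimes_\bA\bC)\simeq \CA'\otimes_{\bA'}(\bA'\otimes_\bA\bC).
\end{equation}

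\begin{lem}\label{l:const}
The theory $\CA(-)$ satisfies K\"unneth if and only if all the modules $\CA\otimes\ul\sS(X)$ are constant.
\end{lem}

\begin{proof}
The value at $Y$ of the counit $\CA\otimes_\bA\CA(X)\to\CA\otimes\ul\sS(X)$ is the external product $\CA(Y)\otimes_\bA\CA(X)\to\CA(Y\times X)$.
\end{proof}

\section{Sheaves on configuration spaces}\label{s:conf}

In this section we isolate a small sheaf theory that is shared by complex D-modules and by $\ell$-adic sheaves over $k$.

\ssec{The theory $\sT$}

\sssec{}
Let $\Conf$ be the opposite of the category of finite pointed sets. We denote the object $I\sqcup\{\infty\}$ by $I$, so that the product of $I$ and $J$ is $I\sqcup J$.

Over any base, let $P^I=(\BP^1)^I$ be the scheme of pointed maps from $I\sqcup\{\infty\}$ to $(\BP^1,\infty)$. The functor $I\mapsto P^I$ preserves finite limits. It takes every morphism to a coordinate projection followed by a closed embedding.

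The images of these morphisms will be called \emph{flats}. A flat is isomorphic to a power of $\BP^1$. Images, scheme-theoretic preimages, intersections and products of flats are flats.

\sssec{}
For a flat $L\subset P^I_\BC$, we write $\omega_L\in\Dmod(P^I_\BC)$ for the direct image of its dualizing complex. It is regular holonomic, and in particular compact. Let
$$\sT(I)\subset\Dmod(P^I_\BC)$$
be the subcategory generated by the $\omega_L$ under colimits and shifts.

For a morphism $f$ of $\Conf$, we have $f^!\omega_L\simeq\omega_{f^{-1}(L)}$, and $f_*\omega_L$ is a finite sum of shifts of $\omega_{f(L)}$. Also $\omega_L\boxtimes\omega_{L'}\simeq\omega_{L\times L'}$. Hence $\sT$ is a compactly generated sheaf theory on $\Conf$. Since
\begin{equation}\label{e:self dual}
\BD(\omega_L)\simeq\omega_L[-2\dim L],
\end{equation}
the category $\sT(I)^c$ is stable under Verdier duality.

\sssec{}
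For a commutative ring $\Lambda$, let $\Be_\Lambda(I)$ be the thick subcategory generated by the constant sheaves $\Lambda_L$ on flats, inside the derived category of sheaves of $\Lambda$-modules on the manifold $P^I(\BC)$. These subcategories are stable under $\otimes$, $f^*$ and $f_*$.

\begin{lem}\label{l:RH}
There are $\BC$-linear symmetric monoidal equivalences $(\sT(I)^c)^{\on{op}}\simeq\Be_\BC(I)$, natural in $I$ with respect to $f^!$ and $f^*$.
\end{lem}

\begin{proof}
We use left D-modules, so that $f^!$ and $\sotimes$ are the derived pullback and tensor product of $\CO$-modules. Let $\Sol(M)$ be the complex of holomorphic solutions of $M$. By the Riemann--Hilbert correspondence \cite{Ka,HoTT}, $\Sol$ is fully faithful on regular holonomic complexes on a smooth projective variety. For such complexes, the canonical maps
$$f^*\Sol(M)\to\Sol(f^!M),\qquad \Sol(M)\otimes\Sol(N)\to\Sol(M\sotimes N)$$
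are isomorphisms, and $\Sol(\omega_L)\simeq\BC_L$. It remains to make this homotopy coherent.

By means of flat resolutions, the derived categories of algebraic D-modules, of analytic D-modules and of sheaves of vector spaces are symmetric monoidal and functorial in $I$. The functors $M\mapsto M^{\on{an}}$ and $\CF\mapsto\CF\otimes_\BC\CO^{\on{an}}$ are natural and symmetric monoidal. Hence the triples
$$\bigl(M\in\sT(I)^c,\quad \CF\in\Be_\BC(I),\quad \phi:\CF\otimes_\BC M^{\on{an}}\to\CO^{\on{an}}\bigr),$$
with $\phi$ a map of analytic D-modules, form a symmetric monoidal category that is functorial in $I$. It is a right fibration over $\sT(I)^c\times\Be_\BC(I)$.

The datum of $\phi$ is that of a map $\CF\to\Sol(M)$. So this right fibration is a perfect pairing in the sense of \cite[Sect.~5.2.1]{HA}. Its universal objects are the triples for which $\CF\to\Sol(M)$ is invertible. They include the unit, and are preserved by tensor products and pullbacks. The duality attached to a perfect pairing is natural with respect to such functors ({\it loc.\ cit.}), which gives the natural symmetric monoidal equivalence. For $I=\emptyset$ it is the duality of vector spaces, whence $\BC$-linearity.
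\end{proof}

\ssec{Framings}

\sssec{}\label{sss:framing}
Let $\sS$ be a compactly generated sheaf theory on separated schemes of finite type over a base $B$. A \emph{framing} of $\sS$ is a morphism $\sT(I)\to\sS(P^I_B)$ of sheaf theories on $\Conf$. It takes $\omega_L$ to $\omega_L$, so it preserves compactness.

For the theories we consider, the restriction to correspondences of proper maps is obtained from the functors $f^!$ by passing to left adjoints. In this case, a symmetric monoidal transformation that is natural for $f^!$ extends to correspondences as soon as it commutes with these left adjoints \cite[Theorem B]{CLL}.

By Lemma \ref{l:RH}, to frame $\sS$ it is therefore enough to give exact $\BC$-linear symmetric monoidal functors
$$\Be_\BC(I)\to\sS^\opp(P^I_B)^c$$
that are natural for pullbacks and commute with the right adjoints of pullbacks.

\begin{prop}\label{p:framing}
The theory $\Shv$ admits a framing.
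\end{prop}

\begin{proof}
Complexes of morphisms between the $\BZ_L$ commute with extension of scalars, as one sees from a finite triangulation. So $\Be_\BC(I)$ is the idempotent-complete extension of scalars of $\Be_\BZ(I)$. It is thus enough to construct $\BZ$-linear functors $\Be_\BZ(I)\to\Shv^{\on{left}}(P^I_k)^c$ with the properties of Sect.~\ref{sss:framing}.

If $\on{char}(k)=p>0$, let $R$ be a strict henselization of $\BZ$ at $p$. Otherwise let $R=\overline\BQ$. Choose homomorphisms $k\leftarrow R\to\BC$. For $\Lambda=\BZ/\ell^n$, let $\Be^R_\Lambda(I)$ be the thick subcategory generated by the $\Lambda_L$ among \'etale sheaves on $P^I_R$. It is stable under $\otimes$, $f^*$ and $f_*$, because Tate twists are trivial over $R$.

We claim that pullback to $P^I(\BC)$ is an equivalence $\Be^R_\Lambda(I)\to\Be_\Lambda(I)$. It matches the generators. If $L\cap L'$ has codimension $c$ in $L'$, purity for smooth pairs \cite[Exp.~XVI]{SGA4} gives
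$$\Hom(\Lambda_L,\Lambda_{L'})\simeq R\Gamma_{L\cap L'}(L',\Lambda)\simeq R\Gamma(L\cap L',\Lambda(-c))[-2c]$$
on both sides, compatibly with pullback. As $R$ is strictly henselian, the projective bundle formula shows that the right-hand sides agree. This proves the claim.

We obtain symmetric monoidal functors
$$\Be_\BZ(I)\to\Be_\Lambda(I)\overset{\sim}\leftarrow\Be^R_\Lambda(I)\to D^b_{\on{ctf}}(P^I_k,\Lambda).$$
All three are pullbacks along morphisms of ringed topoi, so they are natural in $I$ and $n$. All three commute with $f_*$: the first because it is the cone of $\ell^n$, the second because it is an equivalence, and the third by proper base change. Now pass to the limit over $n$, and extend scalars from $\BZ_\ell$ to $E$.
\end{proof}

\section{D-modules as an algebra over \texorpdfstring{$\sT$}{T}}\label{s:dmod}

In this section we turn D-modules into a commutative algebra in $\Enh(\sT)$, and show that its unit splits.

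\ssec{D-modules of countable size}

Pullback does not preserve coherent D-modules. To obtain a compactly generated theory, we declare all D-modules of countable size to be compact.

\sssec{}
Let $\bV\subset\Vect$ be the full subcategory of complexes whose total cohomology has at most countable dimension. Put $\bA_0:=\Ind(\bV)$. An algebra $\CE$ in $\bV$ is then also an algebra in $\bA_0$. Recall that $\CE$ is called \emph{smooth} if it is perfect as a bimodule over itself.

\begin{lem}\label{l:smooth}
If $\CE$ is smooth, then $\Ind(\CE\md(\bV))\simeq\CE\md(\bA_0)$.
\end{lem}

\begin{proof}
The free and forgetful functors ind-extend to an adjunction $\bA_0\rightleftarrows\Ind(\CE\md(\bV))$ of continuous $\bA_0$-linear functors, with monad $\CE\otimes-$. By smoothness, every $N\in\CE\md(\bV)$ lies in the thick subcategory generated by the free module $\CE\otimes N$. So the right adjoint is conservative, and the Barr--Beck--Lurie theorem applies.
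\end{proof}

\sssec{}
The D-module induced from $\CO\oplus\CO(1)$ is a compact generator of $\Dmod(\BP^1_\BC)$, and its endomorphism algebra lies in $\bV$. Thus $\Dmod(\BP^1_\BC)\simeq\CE\md$ for an algebra $\CE$ in $\bV$. By the K\"unneth formula for D-modules,
$$\Dmod(P^I_\BC)\simeq\CE^{\otimes I}\md.$$

For $f$ in $\Conf$, the functors $f^!$ and $f_*$ have holonomic kernels, so they are given by perfect bimodules. Hence they preserve the subcategories $\CE^{\otimes I}\md(\bV)$, as does $\boxtimes$. Taking $f=\id$, we also see that $\CE^{\otimes I}$ is smooth. We get a compactly generated sheaf theory on $\Conf$,
$$\sM(I):=\Ind\bigl(\CE^{\otimes I}\md(\bV)\bigr),\qquad\sM(\emptyset)=\bA_0.$$
By Lemma \ref{l:smooth}, $\sM(I)\simeq\CE^{\otimes I}\md(\bA_0)$, compatibly with external products. Therefore $\sM$ satisfies K\"unneth \cite[Sect.~4.8.5]{HA}.

\sssec{}\label{sss:M}
The inclusions $\sT(I)^c\subset\CE^{\otimes I}\md(\bV)$ ind-extend to a fully faithful morphism $\sT\to\sM$. By (E3), we get a tensor functor $F:\Enh(\sT)\to\bA_0\mmod$ with $F(\ul\sT(I))=\sM(I)$. Let $F^R$ be its right adjoint, and put
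$$\CM:=F^R(\bA_0).$$
This is a commutative algebra in $\Enh(\sT)$.

Since $\ul\sT(I)$ is dualizable, we have $\CM\otimes\ul\sT(I)\simeq F^R(\sM(I))$. So the sheaf theory $\CM(-)$ is $\sM$, and the unit $\eta:\uno\to\CM$ is given on values by the inclusions $\sT(I)\to\sM(I)$. By Lemma \ref{l:const}, the modules $\CM\otimes\ul\sT(I)$ are constant.

\ssec{The retraction}

The following is the key step of the construction.

\begin{prop}\label{p:retraction}
The $1$-morphism $\eta:\uno\to\CM$ has a right adjoint $\eta^R$ in $\Enh(\sT)$, and $\id\to\eta^R\circ\eta$ is an isomorphism.
\end{prop}

\begin{proof}
Each functor $\sT(I)\to\sM(I)$ is fully faithful and preserves compactness. So it has a continuous right adjoint, and the unit of the adjunction is invertible. By (E4), it remains to check that these right adjoints commute with kernels.

Every object of $\sM(I)$ is an extension of an object of the right orthogonal $\sT(I)^\perp$ by an object of $\sT(I)$. On $\sT(I)$, the Beck--Chevalley map is an isomorphism. So we must show that every kernel in $\sT(I\sqcup J)$ sends $\sT(I)^\perp$ to $\sT(J)^\perp$. The latter is closed under colimits, so it suffices to treat the kernels $\omega_L$. These act by pull-push along $L$. We are reduced to showing that $f^!$ and $f_*$ preserve the orthogonals, for $f$ in $\Conf$.

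For $N\in\sM(I)$, let $\Gamma(N)\in\Vect$ be the complex of maps from $\uno\in\bA_0$ to the direct image of $N$ to the point. For $\CF\in\sT(I)^c$ we have
$$\Hom(\CF,N)\simeq\Gamma(\BD(\CF)\sotimes N).$$
For compact $N$ this is Verdier duality between a coherent D-module and an arbitrary one \cite[Sect.~5.3]{DrGa}, and both sides are continuous in $N$. By \eqref{e:self dual}, it follows that
$$N\in\sT(I)^\perp\quad\Longleftrightarrow\quad\Gamma(\CF\sotimes N)=0\ \text{ for all }\CF\in\sT(I)^c.$$
Now the projection formula gives
$$\Gamma(\CF\sotimes f_*N)\simeq\Gamma(f^!\CF\sotimes N),\qquad\Gamma(\CF\sotimes f^!N)\simeq\Gamma(f_*\CF\sotimes N).$$
Since $\sT(-)^c$ is stable under $f^!$ and $f_*$, the assertion follows.
\end{proof}

\section{Construction of the theory \texorpdfstring{$\sD$}{D}}\label{s:constr}

In this section we enlarge a framed sheaf theory to one that satisfies K\"unneth. We then specialize to $\Shv$.

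\ssec{The general statement}

\sssec{}
Let $B$ be a noetherian affine scheme. Let $\sS$ be a compactly generated sheaf theory on separated $B$-schemes of finite type. We call $\sS$ \emph{Zariski-local} if, for every open cover $X=U\cup V$, the direct images exhibit $\sS(X)$ as the pushout of $\sS(U)\leftarrow\sS(U\cap V)\to\sS(V)$.

This property passes to the opposite theory. For $\Shv^{\on{left}}$ it is equivalent, by passage to right adjoints, to Zariski descent. So $\Shv$ is Zariski-local.

\sssec{}
Suppose that $\sS$ is Zariski-local and framed. By (E3), the framing gives a tensor functor
$$u:\Enh(\sT)\to\Enh(\sS),\qquad u(\ul\sT(I))=\ul\sS(P^I_B).$$
We define
$$\CA:=u(\CM),\qquad\sD(X):=\CA(X),\qquad\bA:=\sD(B).$$
Let $\iota:\uno\to\CA$ be the unit. The functor $u$ also induces a morphism $\sM(I)\to\sD(P^I_B)$ of sheaf theories on $\Conf$, and in particular a symmetric monoidal functor $\bA_0\to\bA$.

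\begin{thm}\label{t:general}\hfill

\smallskip\noindent{\em(a)} The $1$-morphism $\iota$ has a right adjoint, and $\id\to\iota^R\circ\iota$ is an isomorphism. In particular, $\sS(X)\to\sD(X)$ is fully faithful and preserves compactness.

\smallskip\noindent{\em(b)} The functors $\bA\otimes_{\bA_0}\sM(I)\to\sD(P^I_B)$ are equivalences.

\smallskip\noindent{\em(c)} Every $\CA$-module in $\Enh(\sS)$ is constant. In particular, $\sD$ satisfies K\"unneth.

\smallskip\noindent{\em(d)} The theory $\sD$ is compactly generated.
\end{thm}

\begin{proof}
For (a), apply $u$ to the adjunction of Proposition \ref{p:retraction}.

\medskip

By Sect.~\ref{sss:M}, we have $\CM\otimes\ul\sT(I)\simeq\CM\otimes_{\bA_0}\sM(I)$. By \eqref{e:u const}, the module $\CA\otimes\ul\sS(P^I_B)$ is therefore constant, and corresponds to $\bA\otimes_{\bA_0}\sM(I)$. This proves (b).

\medskip

For (c), consider the class of objects $\CN$ such that $\CA\otimes\CN$ is constant. It is stable under colimits, retracts and tensor products with DG categories, and it contains all $\ul\sS(P^I_B)$.

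An affine $X$ has a locally closed embedding $i$ into some $P^I_B$. Since $i$ is a monomorphism, $i^!\circ i_*$ is the identity already in the category of correspondences. So $\ul\sS(X)$ is a retract of $\ul\sS(P^I_B)$, and belongs to the class.

By (E1) and Zariski-locality, $\ul\sS$ takes a cover by two open subsets to a pushout square. Induction on the number of affines in a cover shows that the class contains all $\ul\sS(X)$. By (E2), it contains every object. Finally, every $\CA$-module is a colimit of free ones.

\medskip

For (d), apply $u$ to the bar resolution (E2) of $\CM$, and evaluate at $X$. This presents $\sD(X)$ as a colimit of the categories
$$\sS(X\times_B P^{I_0}_B)\otimes\sT(I_0\sqcup I_1)\otimes\dots\otimes\sT(I_{n-1}\sqcup I_n)\otimes\sM(I_n).$$
These are compactly generated. The transition functors are given by permutations, convolution of kernels, and insertion of the identity kernel, so they preserve compactness. Hence $\sD(X)$ is compactly generated by the images of compact objects from the terms with $n=0$. That is, it has compact generators
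$$\langle\CG,N\rangle:=(\on{pr}_X)_*\bigl(\iota(\CG)\sotimes\on{pr}_{P^I}^!(N)\bigr),\qquad\CG\in\sS(X\times_B P^I_B)^c,\quad N\in\sM(I)^c.$$
By base change and the projection formula,
$$f^!\langle\CG,N\rangle\simeq\langle(f\times\id)^!\CG,N\rangle,\qquad f_*\langle\CG,N\rangle\simeq\langle(f\times\id)_*\CG,N\rangle,$$
$$\langle\CG,N\rangle\boxtimes\langle\CG',N'\rangle\simeq\langle\CG\boxtimes\CG',N\boxtimes N'\rangle.$$
So the three operations preserve compactness. The unit is compact by (a).
\end{proof}

\ssec{Proof of Theorem \ref{t:A}}

\sssec{}
We apply Theorem \ref{t:general} to $\Shv$, with the framing of Proposition \ref{p:framing}. This gives part (a), and part (b) for $Z=\pt$. By Theorem \ref{t:general}(c), we also get a tensor functor
$$\Real:\AGCat\xrightarrow{\ \CA\otimes-\ }\CA\md(\AGCat)\simeq\bA\mmod,\qquad\Real\circ\,\uShv\simeq\sD.$$
In $\AGCat$, the morphism $f_*$ is left adjoint to $f^!$ if $f$ is proper, and right adjoint to $f^!$ if $f$ is an open embedding; this follows from (E4). Applying $\Real$, we obtain the same adjunctions for $\sD$.

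\sssec{}
We now prove (b) for any $Z$. By the case $Z=\pt$,
$$\sD(X)\underset{\sD(Z)}\otimes\sD(Y)\simeq\sD(X\times Y)\underset{\sD(Z\times Z)}\otimes\sD(Z).$$
The diagonal $\Delta$ of $Z$ is a closed embedding. So $\Delta_*$ is a fully faithful $\sD(Z\times Z)$-linear left adjoint of $\Delta^!$, and $\Delta_*\Delta^!$ is the tensor product with $\Delta_*\omega_Z$. Hence the right-hand side is the quotient of $\sD(X\times Y)$ by the objects annihilated by the pullback of $\Delta_*\omega_Z$.

By base change, this pullback is $i_*\omega$, where $i$ is the embedding of $X\times_ZY$ in $X\times Y$. By the same argument applied to $i$, the quotient is $\sD(X\times_ZY)$.

\sssec{}
For (c), the required functor is $\bV\to\bA_0\to\bA$. Let $j:\BA^1\to\BP^1$ be the complement of $\infty$. By (E1), the morphism $j^!$ identifies $\uShv(\BA^1)$ with the cofiber of $\infty_*:\uShv(\pt)\to\uShv(\BP^1)$. Applying $\Real$ and Theorem \ref{t:general}(b), we get
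$$\sD(\BA^1)\simeq\bA\otimes_{\bA_0}\on{cofib}\bigl(\infty_*:\sM(\emptyset)\to\sM(\{1\})\bigr).$$

Let $W$ be the first Weyl algebra over $E$. The restriction $j^!:\CE\md(\bV)\to W\md(\bV)$ has the fully faithful right adjoint $j_*$. By Kashiwara's lemma, its kernel is $\infty_*(\bV)$. So the cofiber above is $\Ind(W\md(\bV))$. As $W$ is smooth, Lemma \ref{l:smooth} gives $\sD(\BA^1)\simeq W_1\md(\bA)$.

On both sides, the direct image to the point is the right adjoint of $j^!$ followed by the direct image from $\BP^1$. So it is the $\bA$-linear extension of the de Rham functor. The case of $\BA^n$ follows by taking tensor powers over $\bA$. \qed

\begin{rem}
By Sect.~\ref{sss:opp}, we also get a fully faithful morphism $\Shv^{\on{left}}\to\sD^\opp$ to a theory satisfying K\"unneth. It commutes with $f^*$, $f_!$ and $\otimes$ by construction, and on constructible sheaves it commutes with the other three operations as well. Indeed, $\iota^R$ commutes with kernels, so $\iota$ commutes with their partially defined left adjoints. These become right adjoints in the opposite theory.
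\end{rem}

\section{Descent and applications}\label{s:descent}

In this section we recover $\AGCat$ from its fiber functor. We then treat stacks and motives.

\ssec{Proof of Theorem \ref{t:B}}

\sssec{}
Put $\CA^n=\CA^{\otimes(n+1)}$ and $\bA^n=\be(\CA^n)$. A free $\CA^n$-module is obtained from a free $\CA$-module by extension of scalars. So all $\CA^n$-modules are constant, and
$$\bA^\bullet\mmod\simeq\CA^\bullet\md(\AGCat).$$
We must show that the functor $\AGCat\to\Tot(\CA^\bullet\md(\AGCat))$ is an equivalence. Its right adjoint sends a descent datum, viewed as a cosimplicial module $\CN^\bullet$, to $\Tot(\CN^\bullet)$.

\sssec{}
The cosimplicial object $\CA\otimes\CN^\bullet$ is split, with limit $\CN^0$. By Theorem \ref{t:general}(a), the unit object is a retract of $\CA$. So $\CN^\bullet$ is a retract of a split cosimplicial object, and its limit is preserved by every functor. In particular
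$$\CA\otimes\Tot(\CN^\bullet)\simeq\CN^0,$$
which says that the counit of the adjunction is an isomorphism. The same retraction shows that $\CA\otimes-$ is conservative. Hence the unit of the adjunction is an isomorphism too.

\sssec{}
In a limit of symmetric monoidal $2$-categories, invertibility, dualizability and the existence of adjoints are tested on each term. Each functor $\AGCat\to\bA^n\mmod$ factors through $\Real$. This gives the last assertion of the theorem. \qed

\ssec{Stacks and traces}

\sssec{}
For a prestack $\CY$, let $\sD(\CY)$ be the limit of $\sD(X)$ under $!$-pullbacks, over schemes $X\to\CY$. Recall from \cite[Sects.~3.4 and 4.6]{GRV1} the class of \emph{AG tame} prestacks. It contains ind-schemes, and quasi-compact algebraic stacks with affine diagonal that are locally quotient stacks.

\begin{cor}\label{c:stacks}
Let $\CY$ and $\CY'$ be AG tame.

\smallskip\noindent{\em(a)} We have $\Real(\uShv(\CY))\simeq\sD(\CY)$. This category is self-dual over $\bA$, and
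$$\sD(\CY)\otimes_\bA\sD(\CY')\simeq\sD(\CY\times\CY').$$

\noindent{\em(b)} The $\bA$-linear trace of a kernel $\CF\in\Shv(\CY\times\CY)$ on $\sD(\CY)$ is $\on{C}^\cdot_\blacktriangle(\CY,\Delta^!\CF)\otimes\uno_\bA$.

\smallskip\noindent{\em(c)} If $k=\overline\BF_q$ and $\CY$ is a quasi-compact algebraic stack defined over $\BF_q$, then
$$\on{Tr}_\bA(\on{Frob}_*,\sD(\CY))\simeq\mathsf{Funct}(\CY(\BF_q),E)\otimes\uno_\bA.$$
\end{cor}

\begin{proof}
By \cite[Sects.~3.5--3.6]{GRV1}, the colimit of the $\uShv(X)$ under direct images is dualizable, with dual $\uShv(\CY)$. So $\Real(\uShv(\CY))$ is the dual of the colimit of the $\sD(X)$. The dual of $f_*$ is $f^!$, so this dual is $\sD(\CY)$. The remaining assertions are the images under $\Real$ of the corresponding ones in $\AGCat$, see \cite[Sects.~3.6, 5.2 and 5.5]{GRV1}.
\end{proof}

\ssec{Motives}

\sssec{}
Let $B$ be a noetherian affine scheme of finite dimension. Let $\DM(-)$ be the theory of Beilinson motives \cite{CD}, with the operations $f^*$, $f_!$ and $\boxtimes$. It is a compactly generated $\BQ$-linear theory, whose compact objects are the constructible motives.

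\begin{thm}\label{t:motives}
On separated $B$-schemes of finite type, there is a morphism from $\DM$ to a compactly generated sheaf theory satisfying K\"unneth, which is conservative on constructible motives.
\end{thm}

\begin{proof}
Let $\DMT\subset\DM(\Spec\BZ)$ be generated by the Tate twists. We make $\Vect$ into a $\DMT$-algebra by the Betti realization, and put
$$\DM'(X):=\DM(X)\otimes_{\DMT}\Vect.$$
This theory is compactly generated and Zariski-local. We will frame its opposite, and show that $\DM\to\DM'$ is conservative on compact objects. The theorem then follows by applying Theorem \ref{t:general} to $(\DM')^\opp$ and passing to opposites again.

Let $\DMT(I)\subset\DM(P^I_\BZ)$ be generated by the objects $\BQ_L(n)$. For compact $M,N\in\DMT(I)$, the direct image of $\ul\Hom(M,N)$ to $\Spec\BZ$ lies in $\DMT$, by purity and the projective bundle formula. Since $\DMT$ is rigid, its Betti realization is the complex of maps from $M$ to $N$ in $\DMT(I)\otimes_{\DMT}\Vect$. The Betti realization commutes with the six operations on constructible objects \cite{Ay1}. It therefore gives equivalences
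$$\DMT(I)\otimes_{\DMT}\Vect\simeq\Ind(\Be_\BC(I)).$$
Pullback from $\Spec\BZ$ to $B$ commutes with proper direct images. By Sect.~\ref{sss:framing}, we obtain the framing.

For conservativity, recall that $\DMT^c$ is the bounded derived category of finite-dimensional representations of an affine group scheme $\pi$ over $\BQ$, and that $\on{Ext}^2$ vanishes on these representations \cite{Le,DG}. We take $\pi$ to be the group of the Betti fiber functor. The right adjoint of $\DMT\to\Vect$ then sends the unit to $\CO(\pi)\otimes E$.

Suppose that a compact $M$ vanishes in $\DM'(X)$. Then $M\otimes\CO(\pi)=0$. By compactness, the map $M\to M\otimes H$ is zero for some finite-dimensional subrepresentation $\BQ\subset H\subset\CO(\pi)$. Let $\xi:(H/\BQ)[-1]\to\BQ$ be the connecting map. Then $M\otimes\xi$ has a section, and hence so does $M\otimes\xi\otimes\xi$. But $\xi\otimes\xi$ is a class in $\on{Ext}^2$, so it is zero. Thus $M=0$.
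\end{proof}

\section{The obstruction in positive characteristic}\label{s:nogo}

In this section we prove Theorem \ref{t:C}. We show that the multiplicative objects on an elliptic curve would have to form an algebraic group in characteristic $0$. For a supersingular curve, their torsion makes this impossible.

\ssec{Multiplicative objects}

\sssec{}
Let $\on{char}(k)=p>0$, and suppose that a tensor functor as in Theorem \ref{t:C} exists. Extending scalars, we may assume that $K$ is an algebraically closed field. From now on, tensor products of categories are taken over $K$.

Let $\sS(Y)$ be the image of $\uShv(Y)$. We write $\otimes$ for $\sotimes$, and $\Gamma$ for the direct image to the point. A subscript $R$ denotes extension of scalars to a commutative $K$-algebra $R$.

Let $X$ be a supersingular elliptic curve over $k$, with addition $m$, and put $\bC=\sS(X)$. Then $\sS(X^n)\simeq\bC^{\otimes n}$. The category $\bC$ is self-dual, with unit $\Delta_*\omega$ and counit $\Gamma(-\otimes-)$.

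\sssec{}\label{sss:finite}
Two adjunctions hold in $\AGCat$ by \cite[Sect.~5.3]{GRV1}, and hence hold for $\sS$. First, $f_*$ is left adjoint to $f^!$ for proper $f$. Second, for a constructible sheaf $\CG$ we have $\Hom(\CG,-)\simeq\Gamma(\BD(\CG)\otimes-)$, so that the image of $\CG$ is compact.

It follows that $\Delta_*\omega\in\bC\otimes\bC$ is compact. In $\sS(X^n)_R$, the unit $\omega$ is compact, we have $\Hom(\omega,-)\simeq\Gamma[-2n]$, and $\Gamma$ preserves compactness. So dualizable objects of $\sS(X^n)_R$ are compact. The complex of maps between two of them is perfect over $R$ and commutes with base change. Finally, $H^0\Hom(\omega,\omega)=R$, since this can be computed in $\Shv$.

\sssec{}
Choose an algebraically closed field $\Omega\supset K$ of cardinality larger than that of $K$. We call $L\in\bC_\Omega$ \emph{multiplicative} if
$$m^!L\simeq L\boxtimes L\quad\text{and}\quad0^!L\simeq\Omega.$$
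Such an $L$ is invertible, with inverse $[-1]^!L$, and $[n]^!L\simeq L^{\otimes n}$. The isomorphism classes of multiplicative objects form an abelian group $G$.

\begin{lem}\label{l:orth}
A multiplicative object $L$ is isomorphic to $\omega$ if and only if $\Gamma(L)\neq0$.
\end{lem}

\begin{proof}
We have $\Gamma(\omega)\ne0$. Conversely, push the isomorphism $m^!L\simeq L\boxtimes L$ forward along the first projection. This gives $\omega\otimes\Gamma(L)\simeq L\otimes\Gamma(L)$, where $\Gamma(L)$ is finite-dimensional. If $\Gamma(L)\ne 0$, then $L$ is a retract of a finite sum of shifts of $\omega$. Both $L$ and $\omega$ have endomorphism ring $\Omega$ in degree $0$, so $L\simeq\omega[i]$ for some $i$. Restriction to $0$ shows that $i=0$.
\end{proof}

\begin{lem}\label{l:torsion}
The group $G$ has no element of order $p$, and its torsion subgroup is infinite.
\end{lem}

\begin{proof}
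As $X$ is supersingular, $[p]$ is a universal homeomorphism. By (E1), $[p]^!$ is an isomorphism in $\AGCat$, and hence an autoequivalence of $\bC_\Omega$. If $L^{\otimes p}\simeq\omega$, then $[p]^!L\simeq[p]^!\omega$, so $L\simeq\omega$.

For $n$ prime to $p$, the isogeny $[n]$ attaches a multiplicative $\ell$-adic sheaf to every character of $X[n](k)$. This gives a homomorphism $(\BZ/n)^2\to G$. It is injective, because the sheaf attached to a nontrivial character has no cohomology.
\end{proof}

\ssec{Boundedness}

\sssec{}
We do not know that $\bC$ is compactly generated, so we use compact morphisms. A morphism $M\to N$ is \emph{compact} if its composite with any map from $N$ to a filtered colimit factors through a term of the colimit. Functors with a continuous right adjoint preserve compact morphisms. In complexes of vector spaces, the compact morphisms are those of finite rank on total cohomology.

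\sssec{}\label{sss:dualizable}
Let $\bC^{\omega_1}\subset\bC$ be the subcategory of $\omega_1$-compact objects. Since $\bC$ is dualizable, the following holds \cite[Part 1]{Ef}. The colimit functor $\Ind(\bC^{\omega_1})\to\bC$ has a fully faithful left adjoint $\hat y$. Every $M\in\bC^{\omega_1}$ is the colimit of a sequence $M_1\to M_2\to\cdots$ of compact morphisms in $\bC^{\omega_1}$, and $\hat y(M)$ is the ind-object defined by this sequence.

A morphism $f$ is compact if and only if $\hat y(f)$ factors through a compact object. Using the fully faithful functor $\hat y\otimes\hat y$, we see that $f\boxtimes f$ is compact if $f$ is. Hence so is
$$f*f:=m_*(f\boxtimes f).$$
Below, all compact morphisms are taken in $\bC^{\omega_1}$.

\sssec{}
Let $\Pi=\prod_{L\in G}\Omega$. By the \emph{fiber at $L$} we mean base change along the corresponding projection $\Pi\to\Omega$. We claim:

\begin{prop}\label{p:bounded}
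There is a dualizable object $\bL\in\bC_\Pi$ whose fiber at every $L\in G$ is $L$. It satisfies $m^!\bL\simeq\bL\boxtimes\bL$ and $0^!\bL\simeq\Pi$.
\end{prop}

\begin{proof}
\emph{Step 1.} For $L\in G$, let $\Phi_L:=\Gamma(L\otimes-):\bC\to\Vect_\Omega$. This functor has a continuous right adjoint. For a compact morphism $f$, put
$$P_L(f):=\sum_i\on{rank}H^i(\Phi_L(f))\,t^i\in\BN[t^{\pm1}].$$
By multiplicativity and the projection formula, $\Phi_L(f*f)\simeq\Phi_L(f)\otimes\Phi_L(f)$. So
\begin{equation}\label{e:square}
P_L(f*f)=P_L(f)^2.
\end{equation}

Let $\bQ=\prod_{L\in G}\Vect_\Omega^{\omega_1}$. Let $\bJ_f\subset\bQ$ consist of the families $(V_L)$ for which there is $Q\in\BN[t^{\pm1}]$ with
$$\sum_i\dim H^i(V_L)\,t^i\le Q\cdot P_L(f)\quad\text{for all }L,$$
the inequality being coefficientwise. The $\bJ_f$ are thick subcategories. They form a directed system, since $\bJ_{f\oplus g}$ contains $\bJ_f$ and $\bJ_g$. Let $\bJ$ be their union.

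\medskip\noindent\emph{Step 2.} The functors $\Phi_L$ define a functor $\Psi:\bC^{\omega_1}\to\bQ$. Consider the $K$-linear functor
$$\Theta:=\Ind(\Psi)\circ\hat y:\bC\to\Ind(\bQ).$$
It has a continuous right adjoint, because both factors do.

For compact $f$, the morphism $\Psi(f)$ factors through the family of its images on cohomology, which lies in $\bJ_f$. By Sect.~\ref{sss:dualizable}, $\Theta$ therefore takes values in $\Ind(\bJ)$. Under the self-duality of $\bC$, it corresponds to the compact object
$$\bL:=(\id\otimes\Theta)(\Delta_*\omega)\in\bC\otimes\Ind(\bJ).$$

Let $e_f$ be the continuous colocalization of $\Ind(\bJ)$ onto $\Ind(\bJ_f)$. The identity functor is the filtered colimit of the $e_f$. By compactness, $\bL$ is a retract of $(\id\otimes e_{f_0})(\bL)$ for some $f_0$. Hence $\Theta$ takes values in $\Ind(\bJ_{f_0})$.

\medskip\noindent\emph{Step 3.} Let $h:M\to N$ be compact. It factors through a term of the ind-object $\hat y(N)$. So $\Psi(h)$ factors through $\Theta(N)$, and hence through an object of $\bJ_{f_0}$. Take $h=f_0*f_0$. By \eqref{e:square}, there is $Q$ such that
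$$P_L(f_0)^2\le Q\cdot P_L(f_0)\quad\text{for all }L.$$
Evaluating at $t=1$, we see that the sum of the coefficients of $P_L(f_0)$ is at most $Q(1)$. Comparing extreme terms, we see that its degrees lie between the extreme degrees of $Q$. So $P_L(f_0)$ is bounded independently of $L$.

Thus $\bJ_{f_0}$ lies in the thick subcategory of $\bQ$ generated by the constant family $(\Omega)$, which is the category of perfect complexes over $\Pi$. We may therefore regard $\Theta$ as a functor $\bC\to\Pi\md$, still with a continuous right adjoint, and $\bL$ as an object of $\bC_\Pi$. The fiber of $\Theta$ at $L$ is $\Phi_L$, so the fiber of $\bL$ is $L$.

\medskip\noindent\emph{Step 4.} The $\Pi$-linear extension $\Theta_\Pi:\bC_\Pi\to\Pi\md$ has a continuous right adjoint, which is automatically $\Pi$-linear. By the projection formula, the endofunctor $\bL\otimes-$ is the composite
$$\bC_\Pi\xrightarrow{\ \Delta_*\ }\bC_\Pi\otimes_\Pi\bC_\Pi\xrightarrow{\ \id\otimes\Theta_\Pi\ }\bC_\Pi.$$
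Both arrows have continuous right adjoints that are linear over the first copy of $\bC_\Pi$. Hence so does $\bL\otimes-$, which means that $\bL$ is dualizable.

\medskip\noindent\emph{Step 5.} A perfect complex over $\Pi$ is the product of its fibers. Suppose that two dualizable objects of $\sS(X^n)_\Pi$ have isomorphic fibers at every $L$. By Sect.~\ref{sss:finite}, these isomorphisms come from a morphism. Its cone is dualizable, and the endomorphism complex of the cone has zero fibers. So the cone is zero. Applying this for $n=2$ and $n=0$, we obtain the last assertion.
\end{proof}

\ssec{Algebraicity}

\sssec{}\label{sss:model}
We use two results from model theory, see \cite[Sects.~7.4--7.5]{Ma} or \cite[Chapters 4--5]{Po}. A type-definable group in an $\omega$-stable theory is definable (Hrushovski). A definable group in an algebraically closed field is an algebraic group (Weil, van den Dries, Hrushovski).

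Together with elimination of imaginaries, they give the following statement. Let $Y$ be an affine $K$-scheme of finite type, and let $U\subset Y$ be an intersection of constructible subsets. Let $s\mapsto g_s$ be a surjection from $U(\Omega)$ to a group. Suppose that the relations $g_s=g_t$ and $g_rg_s=g_t$ are the restrictions of constructible subsets of $Y^2$ and $Y^3$. Then the group is isomorphic to the group of $\Omega$-points of an algebraic group over $\Omega$. This is where we use that $\Omega$ has larger cardinality than $K$.

\begin{prop}\label{p:alg}
We have $G\simeq H(\Omega)$ for an algebraic group $H$ of finite type over $\Omega$.
\end{prop}

\begin{proof}
We first descend $\bL$ to a finitely generated $K$-subalgebra $R\subset\Pi$. The category $\bC':=\Ind(\bC^{\omega_1})$ is compactly generated. So the compact object $\hat y(\bL)\in\bC'_\Pi$ comes from a compact object $N\in\bC'_R$, for some $R$.

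Let $r$ be the right adjoint of $\hat y$, and let $N'$ be the cone of $\hat y\,r(N)\to N$. Then $N'$ vanishes over $\Pi$. As $N$ is compact, the map $N\to N'$ vanishes after enlarging $R$. Now $N$ is a retract of $\hat y\,r(N)$. Hence $N=\hat y(\bL_R)$ for a compact object $\bL_R\in\bC_R$, which descends $\bL$.

The object $\bL_R\boxtimes\bL_R$ is compact. So is $m^!\bL_R$, which differs from $\bL_R\boxtimes\omega$ by an automorphism of $X^2$. These objects are isomorphic over $\Pi$, so after enlarging $R$ they are isomorphic over $R$.

\medskip

Let $Y=\Spec R$, and let $U$ be the image of $\Spec\Pi\to Y$. Like the image of any morphism of affine schemes, $U$ is an intersection of constructible subsets. For $s\in U(\Omega)$, let $L_s$ be the fiber of $\bL_R$ at $s$. After a field extension, $s$ lifts to $\Spec\Pi$, so $0^!L_s\simeq\Omega$. Thus $L_s$ is multiplicative. The map $U(\Omega)\to G$, $s\mapsto L_s$, is surjective, as one sees from the projections $\Pi\to\Omega$.

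\medskip

Let $\bL_1,\bL_2,\bL_3$ be the three extensions of scalars of $\bL_R$ to $R^{\otimes3}$. Let $Z\subset Y^3$ be the set of points at which the complex
$$\Gamma(\bL_1\otimes\bL_2\otimes[-1]^!\bL_3)$$
has nonzero derived fiber. By Lemma \ref{l:orth}, $Z$ cuts out the multiplication law on $U(\Omega)^3$.

Over $\Pi^{\otimes3}$ this complex is perfect, because $\bL$ is dualizable. So the preimage of $Z$ in $\Spec(\Pi^{\otimes3})$ is constructible. The image of $\Spec(\Pi^{\otimes3})$ in $Y^3$ is the set $U_3$ of points whose three projections lie in $U$. It follows that $U_3\cap Z$ and $U_3\setminus Z$ are disjoint closed subsets in the constructible topology. Hence a constructible subset of $Y^3$ separates them.

The same argument with two factors applies to the relation $L_s\simeq L_t$. We conclude by Sect.~\ref{sss:model}.
\end{proof}

\ssec{Proof of Theorem \ref{t:C}}

The group $H$ of Proposition \ref{p:alg} is commutative, and $\Omega$ has characteristic $0$. By Chevalley's theorem, $H^0$ is an extension of an abelian variety by the product of a torus and a vector group.

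By Lemma \ref{l:torsion}, $H(\Omega)$ has no element of order $p$, so the torus is trivial. A vector group is uniquely divisible, so torsion points of the abelian variety lift to points of $H^0$ of the same order. Hence the abelian variety is trivial too.

Thus $H^0$ is a vector group, and the torsion of $H(\Omega)$ embeds in the finite group $H/H^0$. This contradicts Lemma \ref{l:torsion}. The second assertion of the theorem follows from the first by (E3). \qed

\end{document}
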